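# Restriction of the unitary representations of a $p$-adic unitary group

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $F$ be a finite extension of $\mathbb Q_p$, $E$ a quadratic extension of $F$, and $(V,h)$ a Hermitian space over $E$. Fix an anisotropic vector $x_0\in V$ with orthogonal complement $W$, and put $G=U(V)$, $H=U(W)$. Let $\pi$ be an irreducible unitary smooth representation of $G$, with Hilbert completion $\hat\pi$. There are two branching problems for $\pi$. The smooth one asks for the irreducible quotients of $\pi|_H$. The unitary one asks for the decomposition of $\hat\pi|_H$ as a direct integral.

For tempered $\pi$, both are governed by the local Gan–Gross–Prasad conjecture ([GGP1], Conjecture 17.3). Beuzart-Plessis proved it in [B2], by comparing his integral formula for an epsilon factor of pairs [B1] with his multiplicity formula [B3]. For non-tempered $\pi$, the smooth problem is studied in [GI], [GGP2] and [CCW]. The unitary problem is understood for general linear groups, through Bernstein's derivatives ([Be1], [V]; see also [Cl]). For other groups, complementary series can have discrete components in their restriction ([SpV]).

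The main result of this article reduces the unitary problem to the smooth one, for every irreducible unitary $\pi$, by an explicit condition on Langlands parameters. There is no hypothesis on $p$, and no classification of the unitary dual is used.

We now state this result. Let $r$ be the Witt index of $W$. For $0\le k\le r$, the group $H$ has a Levi subgroup $GL_k\times H_k$, where $GL_k=GL_k(E)$ and $H_k$ is a unitary group. For an irreducible representation $\sigma$ of $H_k$, let $m(\pi,\sigma)\in\{0,1\}$ be the Bessel multiplicity (see 1.3). For $k=0$ it is $\dim \mathrm{Hom}_H(\pi,\sigma)$.

We view the Langlands parameters $\varphi_\pi$ and $\varphi_\sigma$ as Weil–Deligne representations of $E$, each with its conjugate-duality form. Monodromy raises exponents: the parameter of the Steinberg representation of $GL_2$ contains the line $|\cdot|^{1/2}$. The *exponent* $e(A)$ of a non-zero Weil–Deligne representation $A$ is defined by $|\det A|=|\cdot|^{e(A)\dim A}$. Call the pair $(\varphi_\pi,\varphi_\sigma)$ **stable** (resp. **semistable**) if there is a morphism of Weil–Deligne representations

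$$\theta:\varphi_\sigma\longrightarrow \varphi_\pi\otimes|\cdot|^{1/2}$$

such that every non-zero isotropic subrepresentation of $\ker\theta$ has exponent $>0$ (resp. $\ge 0$). This amounts to finitely many matching problems between segments (Lemma 2.2.1).

Let $\mathcal D_k(\pi)$ be the set of irreducible smooth representations $\sigma$ of $H_k$ such that $m(\pi,\sigma)\ne0$ and $(\varphi_\pi,\varphi_\sigma)$ is stable. Let $\mathcal T_k$ be the tempered dual of $GL_k$, where we identify $\tau$ and $\tau'$ if $\varphi_\tau\oplus\varphi_\tau^*\simeq\varphi_{\tau'}\oplus\varphi_{\tau'}^*$. Here $*$ is the conjugate dual. We give $\mathcal T_k$ its Lebesgue measure class.

**Theorem 1.** *Let $\pi$ be any irreducible unitary representation of $G$.*

1. *The members of $\mathcal D_k(\pi)$ are unitary, and*
$$\hat\pi|_H\;\simeq\;\bigoplus_{k=0}^r\ \bigoplus_{\sigma\in\mathcal D_k(\pi)}\ \int^\oplus_{\mathcal T_k}\hat\tau\rtimes\hat\sigma\;d\tau .$$
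*In particular, the discrete components of $\hat\pi|_H$ are exactly the members of $\mathcal D_0(\pi)$.*

2. *Every irreducible quotient $\sigma$ of $\pi|_H$ with $(\varphi_\pi,\varphi_\sigma)$ semistable is unitary. These quotients form a dense subset of the support of $\hat\pi|_H$.*

If $\pi$ is tempered, semistability means that $\sigma$ is tempered and stability that it is square-integrable. We then recover the known result.

If $\pi$ lies in a generic $L$-packet, we show that $m(\pi,\sigma)$ is given by root numbers for every stable pair, whether or not $\varphi_\sigma$ is generic (Theorem 5.2.1). The decomposition is then completely explicit, however large the exponents of $\pi$. For the other $\pi$, the smooth multiplicity remains an input: we do not compute it. We determine the class of the spectral measure, not its density.

Here is an outline of the proof. The Jacquet module of $\pi|_H$ along $GL_k\times H_k$ carries an action of a mirabolic group, so it has a Bernstein–Zelevinsky filtration. Given $\ell:\pi\to\sigma$, we call *free* the cuspidal supports occurring in the image of the bottom step.

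We first show that all free supports have positive exponent exactly when the parameters are stable. One direction deforms $\ell$ in a family chosen according to a matching. The other compares exponents, in the manner of [MW2].

We then show that the vectors of $\pi$ fixed by a compact open subgroup of $H$ decompose orthogonally into a finite-dimensional space and cones of Whittaker functions. The tool is a family of vectors going back to Howe and Rodier (see [MW1], [Ba]). The scalar products that arise on Bessel modules are stable integrals in the sense of [LM2] and [L]. From this decomposition we obtain a Casselman criterion. The continuous spectrum then follows by the argument of Bernstein and Sakellaridis–Venkatesh ([SV], §§10–11).

The first section fixes notation and introduces free supports. The second computes them. The third studies the scalar product at infinity, and the fourth draws the spectral consequences. The fifth proves Theorem 1, in a form valid for all Bessel modules, and treats generic packets.

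## 1 Bessel modules

### 1.1 General notation

Let $\mathcal O$, $\varpi$, $q$ be the ring of integers, a uniformizer and the residual cardinality of $E$. Fix a character $\psi$ of $E$, trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$. Put $\nu=|\det|_E$.

Choose bases $(x_i)$ and $(x_i^*)$, $1\le i\le r$, of two totally isotropic subspaces of $W$, with $h(x_i,x_j^*)=\delta_{ij}h(x_0,x_0)$. Let $X_k$ and $X_k^*$ be spanned by the first $k$ vectors. Let $W_k$ be the orthogonal complement of $X_k\oplus X_k^*$ in $W$. Put $V_k=W_k\oplus Ex_0$ and $H_k=U(W_k)$. The stabilizer of $X_k$ in $H$ is $P_k=M_kU_k$, with $M_k=GL_k\times H_k$.

Representations are smooth, except that a hat denotes a Hilbert completion. Induction and Jacquet functors are normalized. We write $R_k$ for the Jacquet functor of $P_k$ and for its analogue in any $H_l$. We write $R_k^G$ for its analogue in $G$, and $R_{i,j}$ for the standard Jacquet functor of $GL_{i+j}$.

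A *support* is a cuspidal support of a general linear group. It has a central character $\omega_\chi$ and an exponent $e(\chi)$, with $|\omega_\chi(\varpi)|=q^{-ke(\chi)}$ on $GL_k$. A representation $Y$ of finite length of $GL_k\times H_l$ is the direct sum of its parts $Y_\chi$. We say that $\chi$ *occurs* in $Y$ if $Y_\chi\neq0$.

We use freely the geometric lemma, the classification of [Z], the Bernstein centre and the second adjunction (see [BZ], [Re]).

### 1.2 Segments and parameters

A *line* is a set $\{\rho\nu^n:n\in\mathbb Z\}$ with $\rho$ cuspidal. We label its elements by their exponents. A *segment* $\delta=[a,b]$ on a line denotes both an essentially square-integrable representation and its parameter. Its Jacquet modules are the $[c+1,b]\otimes[a,c]$. We call $[c+1,b]$ a *top* and $[a,c]$ a *bottom* of $\delta$. The subrepresentations of the parameter are the tops.

For segments on one line, write
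$$[c,d]\preceq[a,b]\quad\text{if}\quad c\le a\le d\le b .$$
For parameters, $\mathrm{Hom}(\delta,\delta')$ is a line if $\delta'\preceq\delta$, and zero otherwise. A composite $\delta\to\delta'\to\delta''$ of non-zero maps is non-zero exactly when $\delta''\preceq\delta$.

A product of segments is *standard* if, of two linked segments, the one of larger exponent comes first. It is *costandard* if the opposite holds. Two standard (or costandard) orders give isomorphic products. A non-zero map from a standard product to a costandard one forces their segments to be the same. Indeed, the irreducible quotient of the first then occurs in the second, and the irreducible subrepresentation of the second occurs in the first.

We need the following facts about the Langlands correspondence ([Mœ], [Mok], [KMSW]). An irreducible representation $\sigma$ of a unitary group embeds in $\delta_1'\times\dots\times\delta_m'\rtimes\sigma^d$, with $\sigma^d$ square-integrable and $e(\delta'_1)\le\dots\le e(\delta_m')\le0$. Then
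$$\varphi_\sigma=\varphi_{\sigma^d}\oplus\bigoplus_i(\delta_i'\oplus\delta_i'^*).$$
A segment has *good parity* if it is conjugate self-dual with the same sign as $\varphi_\sigma$. The parameter $\varphi_{\sigma^d}$ is a sum of distinct segments of good parity. The cuspidal support of $\sigma^d$ has exponents in $\frac12\mathbb Z$.

Finally, let $e(\delta)=0$ and $n\ge1$. Then $\delta^{\times n}\rtimes\sigma^d$ is irreducible, unless $\delta$ has good parity and is not a summand of $\varphi_{\sigma^d}$. In that case it is the sum of two inequivalent irreducible representations.

### 1.3 Multiplicities

Let $N_k\subset G$ be the unipotent radical of the stabilizer of the flag $X_1\subset\dots\subset X_k$. Write $g_{i,j}$ for matrix coefficients relative to the ordered family $x_1,\dots,x_k,x_0$. The *Bessel module* $B_k(\pi)$ is the space of coinvariants of $\pi$ for the character $u\mapsto\psi(\sum_{i\le k}u_{i,i+1})$ of $N_k$. It is a representation of $H_k$, and $B_0(\pi)=\pi|_H$. Put $m(\pi,\sigma)=\dim\mathrm{Hom}_{H_k}(B_k(\pi),\sigma)$. We use three results.

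(1) If $\pi$ and $\sigma$ are irreducible, then $m(\pi,\sigma)\le1$ ([AGRS]; [GGP1], §15).

(2) The invariants of $C_c^\infty(H\backslash(G\times H))$ under a compact open subgroup form a finitely generated Hecke module. This follows from (1) and [AAG], Theorem A.

Hence, for $\pi$ of finite length, the invariants of $\pi|_H$ under a compact open subgroup of $H$ form a finitely generated Hecke module.

(3) Let $S=\tau_1\times\dots\times\tau_n\rtimes\pi^t$ and $S'=\delta_1'\times\dots\times\delta_m'\rtimes\sigma^t$ be representations of $G$ and $H_k$. Suppose that $\pi^t$ and $\sigma^t$ are irreducible and tempered, and that the segments satisfy
$$e(\tau_1)\ge\dots\ge e(\tau_n)\ge0,\qquad e(\delta_1')\le\dots\le e(\delta_m')\le0.$$
Then $m(S,S')=m(\pi^t,\sigma^t)$, even when $S$ or $S'$ is reducible ([GI], Proposition 9.4, following [MW2]). The right side is the Bessel multiplicity of $\pi^t\otimes(\sigma^t)^\vee$, whichever of the two groups is larger.

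### 1.4 The mirabolic filtration

Let $Z_k\subset GL_k$ be the upper unitriangular group, and $\mathcal G_k=\text{c-ind}_{Z_k}^{GL_k}\psi$ the Gelfand–Graev representation. The mirabolic group $Q_k=GL_k\ltimes E^k$ acts on $\mathcal G_k$: a vector $x$ multiplies $\gamma(g)$ by $\psi((gx)_k)$.

Every representation of $Q_k$ has a filtration $\mathrm{Fil}_0\subset\dots\subset\mathrm{Fil}_k$ by exact functors ([BZ], §3). The step $\mathrm{Fil}_i$ is the largest subrepresentation killed by the Jacquet functors of types $(i',k+1-i')$, for $i<i'\le k$. The step $\mathrm{Fil}_0$ is the $\mathcal G_k$-isotypic part.

The unipotent radical of the stabilizer of $X_k$ in $G$ is an extension of $E^k$ by $U_k$. So $R_k(\pi)$ is a representation of $Q_k\times H_k$. The description of the graded pieces in [BZ] gives:

(1) $\mathrm{Fil}_0R_k(\pi)=\mathcal G_k\otimes B_k(\pi)$. More generally, $\mathrm{gr}_iR_k(\pi)$ is the image of $R_i^G(\pi)$ under the exact functor
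$$\mathfrak a\otimes\pi'\longmapsto(\nu^{1/2}\mathfrak a\times\mathcal G_{k-i})\otimes B_{k-i}(\pi').$$

The twist $\nu^{1/2}$ is the square root of the ratio of the modulus characters of $G$ and $H$.

Hecke algebras are noetherian, and Jacquet functors preserve finite generation. So (1) and 1.3(2) show that, for $\pi$ of finite length, the invariants of $B_k(\pi)$ under a compact open subgroup form a finitely generated Hecke module.

Let $k=m+i$, and let $P=MU$ be the standard parabolic subgroup of $GL_k$ of type $(m,i)$. Put $w=\left(\begin{smallmatrix}0&1_i\\1_m&0\end{smallmatrix}\right)$. To a function $\gamma$ supported in the open cell, attach
$$g\longmapsto\delta_P(g)^{1/2}\int_U\gamma(wgu)\,du,\qquad g=\mathrm{diag}(g_1,g_2).$$
The last row of $wgu$ begins with the last row of $g_1$. So this construction commutes with $E^m\subset E^k$. We get two statements, both equivariant for $Q_m\times GL_i$.

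(2) $R_{m,i}(\mathcal G_k)\simeq\mathcal G_m\otimes\mathcal G_i$, since only the open cell supports $\psi$.

(3) The open cell gives a subrepresentation $\mathcal G_m\otimes\mathfrak a$ of $R_{m,i}(\mathfrak a\times\mathcal G_m)$. By the second adjunction, a $GL_k$-map $f$ defined on $\mathfrak a\times\mathcal G_m$ is zero if $R_{m,i}(f)$ kills this subrepresentation.

Apply (2) to $\mathcal G_l\otimes B_l(\pi)\subset R_l(\pi)$, for $l\ge k$. We get a $Q_k$-equivariant embedding of $\mathcal G_k\otimes\mathcal G_{l-k}\otimes B_l(\pi)$ in $R_{l-k}R_k(\pi)$. It lands in $\mathrm{Fil}_0$, so it has the form $1\otimes\alpha_{k,l}$ with
$$\alpha_{k,l}:\mathcal G_{l-k}\otimes B_l(\pi)\hookrightarrow R_{l-k}B_k(\pi).$$
By Fubini's theorem these embeddings are transitive: under (2), the Jacquet module of $\alpha_{k,n}$ is the composite of $1\otimes\alpha_{l,n}$ and $R_{n-l}(\alpha_{k,l})$.

(4) Let $k=m+i$. Then $R_{k,j}(\mathrm{Fil}_iR_{k+j}\pi)\subset R_j(\mathrm{Fil}_iR_k\pi)$. Its image in $R_j(\mathrm{gr}_iR_k\pi)$ is obtained from $R^G_i(\pi)$ by the functor
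$$\mathfrak a\otimes\pi'\mapsto(\nu^{1/2}\mathfrak a\times\mathcal G_m)\otimes\mathrm{Im}\,\alpha_{m,m+j}.$$

Indeed, the Jacquet functors defining $\mathrm{Fil}_i$ commute with $R_{k,j}$, which gives the inclusion. The image in $\mathrm{gr}_i$ is determined by the Jacquet module of type $i$. For $\mathrm{Fil}_iR_{k+j}\pi$, that module is $\nu^{1/2}\mathfrak a\otimes\mathcal G_{m+j}\otimes B_{m+j}(\pi')$. It remains to apply the definition of $\alpha_{m,m+j}$.

Suppose that $\pi$ has finite length. Let $\Sigma$ be the finite set of cuspidal representations in the supports of the $\nu^{1/2}R_i^G(\pi)$. For a large integer $n$, define $z_j$ in the Bernstein centre of $GL_j$ by
$$z_j(\chi)=\prod_{\rho\in\chi}\prod_{\rho'\in\Sigma}L(0,\rho^\vee\times\rho')^{-n}.$$
It vanishes exactly at the supports meeting $\Sigma$. The distribution $z_j-1$ is supported in $\{|\det|>1\}$, so $z_j$ is injective on $\mathcal G_j$.

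(5) The element $z_j$ kills the cokernel of $\alpha_{k,k+j}$.

For $k=0$ this follows from (1). In general $\mathcal G_k\otimes\mathrm{Coker}\,\alpha_{k,k+j}$ embeds in $R_{k,j}(\mathrm{Coker}\,\alpha_{0,k+j})$. It is therefore killed by $z_k\otimes z_j$, and $z_k$ is injective.

### 1.5 Free supports

Let $\ell:B_k(\pi)\to Y$ be an $H_k$-map, with $\pi$ and $Y$ of finite length. For $j\ge1$, let $\mathcal F_j(\ell)\subset R_j(Y)$ be the image of $R_j(\ell)\circ\alpha_{k,k+j}$. A support is **free** for $\ell$ if it occurs in some $\mathcal F_j(\ell)$. Composing $\ell$ with a surjection onto $\pi$, or with an embedding of $Y$, does not change the free supports.

Transitivity gives

(1) $R_{i,j}\,\mathcal F_{i+j}(\ell)\subset R_j\,\mathcal F_i(\ell)$.

If $\chi$ is free, an irreducible quotient of $\mathcal F_j(\ell)_\chi$ is generic for $GL_j$. A generic irreducible representation is a product of unlinked segments, in any order. So (1) gives:

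(2) If $\chi$ is free, so is the support of each segment of the generic representation with support $\chi$.

**Lemma 1.5.1.** *Let $\ell:\pi\to Y$. Let $f:R_k(\pi)\to Y'$ be an $M_k$-map factoring through $R_k(\ell)$, where $Y'=Y'_{\chi_1}$. Let $i<k$. Suppose that $f$ kills $\mathrm{Fil}_{i-1}$, and is non-zero on the summand of $\mathrm{gr}_i$ where $\nu^{1/2}\mathfrak a$ has support $\chi_0$. Then $\chi_1-\chi_0$ is free for $\ell$.*

*Proof:* Put $m=k-i$. Compose $R_{m,i}(f)$ with the projection on the part where $GL_i$ has support $\chi_0$. By 1.4(3), the result is non-zero on the step $\mathrm{Fil}_0$, for $Q_m$, of $R_{m,i}(\mathrm{gr}_i)$. By exactness it is non-zero on the step $\mathrm{Fil}_0$ of $R_{m,i}R_k(\pi)$. That step is $\mathcal G_m\otimes R_iB_m(\pi)$, and on it our map factors through $R_i\mathcal F_m(\ell)$. ∎

We say that a unitary cuspidal $\rho$ is *in general position* if the lines of $\rho$ and $\rho^*$ are distinct, and differ from the finitely many other lines under consideration.

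**Lemma 1.5.2.** *Let $k\ge1$, let $\ell:B_k(\pi)\to Y$ be non-zero, and let $\rho$ be a cuspidal representation of $GL_k$ in general position. There is a non-zero $\tilde\ell:\pi\to\rho\rtimes Y$ such that a support containing neither $\rho$ nor $\rho^*$ is free for $\tilde\ell$ exactly when it is free for $\ell$.*

*Proof:* Tensor $\ell$ with a non-zero map $\mathcal G_k\to\rho$. Since $z_k(\rho)\ne0$, the result extends to $R_k(\pi)$. Let $\tilde\ell$ be the adjoint map.

Let $\chi$ occur in $R_j(Y)$, and put $A=\mathcal F_{k+j}(\tilde\ell)_{\rho+\chi}$. Every constituent of $A$ is induced from $\rho$ and a representation with support $\chi$, in either order. So $A$ vanishes exactly when its Jacquet module of type $(\rho,\chi)$ does, and exactly when the one of type $(\chi,\rho)$ does.

The first module is $\rho\otimes\mathcal F_j(\ell)_\chi$, by the definition of $\alpha_{k,k+j}$. The second is $R_k(\mathcal F_j(\tilde\ell)_\chi)_\rho$, by 1.4(5). Now $\mathcal F_j(\tilde\ell)_\chi$ embeds in $\rho\rtimes R_j(Y)_\chi$. So the second module vanishes only if $\mathcal F_j(\tilde\ell)_\chi$ does. ∎

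## 2 Computation of the free supports

### 2.1 The situation

Nothing is assumed unitary in this section. Consider
$$S=\nu^{1/2}\delta_1^*\times\dots\times\nu^{1/2}\delta_n^*\rtimes\pi^t,\qquad S'=\delta_1'\times\dots\times\delta_m'\rtimes\sigma^d .$$
Here $S$ is a standard module of $G$, so that $e(\delta_j)<\frac12$. The representation $S'$ of $H_k$ is as in 1.2.

Let $\varphi$ and $\varphi'$ be the corresponding parameters. The $\delta_j$ are the summands of $\varphi\otimes|\cdot|^{1/2}$ of exponent $<\frac12$. We order them by increasing upper endpoint, which keeps $S$ standard.

### 2.2 A family of graphs

Let $\delta$ be a segment with $e(\delta)\le0$. Define
$$I_\delta=\{\text{summands }\delta'\text{ of }\varphi':\ \delta'\preceq\delta\},\qquad J_\delta=\{\delta_j:\ \delta_j\preceq\delta\},$$
both counted with multiplicity. Join $\delta'\in I_\delta$ to $\delta_j\in J_\delta$ when $\delta_j\preceq\delta'$.

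If $\delta$ has good parity and is a summand of $\varphi'$, let $I_\delta^\flat$ be $I_\delta$ with one copy of $\delta$ removed. Otherwise put $I_\delta^\flat=I_\delta$. We call $\delta$ **matched** if there is an injection $I_\delta^\flat\to J_\delta$ along edges. Only finitely many $\delta$ have $I_\delta\neq\emptyset$.

**Lemma 2.2.1.** *The pair $(\varphi,\varphi')$ is semistable if and only if every $\delta$ with $e(\delta)<0$ is matched. It is stable if and only if every $\delta$ with $e(\delta)\le0$ is matched.*

*Proof:* A subrepresentation of exponent $<0$ (resp. $\le0$) has an indecomposable summand with the same property. A non-zero quotient of $\delta$ has exponent $\le e(\delta)$. So $\theta$ is semistable (resp. stable) exactly when the following holds for all $\delta$ with $e(\delta)<0$ (resp. $\le0$):

$(*_\delta)$ No non-zero element of $\mathrm{Hom}(\delta,\ker\theta)$ has isotropic image.

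Each condition is Zariski open in $\theta$. It suffices to prove that $(*_\delta)$ holds for some $\theta$ exactly when $\delta$ is matched.

The space $\mathrm{Hom}(\delta,\ker\theta)$ is the kernel of a matrix $\mathbb C^{I_\delta}\to\mathbb C^{J_\delta}$. By 1.2, its entries are arbitrary on the edges and zero elsewhere. The pull-back of the form of $\varphi'$ by $x\in\mathbb C^{I_\delta}$ lies in $\mathrm{Hom}(\delta,\delta^*)$. It depends only on the component of $x$ in the multiplicity space $M$ of $\delta$ in $\varphi'$. It is a non-degenerate quadratic form on $M$ if $\delta$ has good parity, and it is zero otherwise.

If $I^\flat_\delta=I_\delta$, then $(*_\delta)$ says that the matrix is injective. This is possible exactly when a matching exists.

Otherwise $(*_\delta)$ says that the kernel is zero or an anisotropic line. In that case the matrix is injective on a coordinate hyperplane omitting one copy of $\delta$, so $\delta$ is matched. Conversely, a matching gives a matrix whose kernel is a line in $M$. An automorphism of $M$ makes this line anisotropic. ∎

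### 2.3 The theorem

**Theorem 2.3.1.** *Let $\ell:B_k(S)\to S'$ be non-zero. All free supports of $\ell$ have exponent $\ge0$ (resp. $>0$) if and only if $(\varphi,\varphi')$ is semistable (resp. stable).*

We shall prove the following more precise statement.

**Proposition 2.3.1.** *Let $k=0$, let $\ell:S\to S'$ be non-zero, and let $\delta=[a,b]$ with $e(\delta)\le0$.*

1. *If $\delta$ is matched, its support is not free.*
2. *If $\delta$ is not matched, some segment $[a',b']$ on the same line, with $a'\le a$ and $b'\le b$, has free support.*

The proposition concerns one line at a time. So Lemma 1.5.2 extends it to all $k$. The theorem then follows from 1.5(2) and Lemma 2.2.1. The proof of the proposition occupies the next four paragraphs.

### 2.4 A finer filtration

Apply the geometric lemma to $R_i^G(S)$ in 1.4(1). The mirabolic filtration of $R_k(S)$ is refined into one with pieces
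$$(1)\qquad(\Pi\times\Delta\times\mathcal G_l)\otimes B_l(S^\flat).$$
To specify a piece, cut each $\delta_j$ into a top, a middle and a bottom, any of which may be empty. Also choose a constituent $\mathfrak t\otimes\pi'$ of a Jacquet module of $\pi^t$. Then:

- $\Delta$ is the product of the tops, in decreasing order of $j$. It is standard.
- $\Pi$ is the product of the $\nu\cdot(\text{bottom})^*$ and of $\nu^{1/2}\mathfrak t$. It has positive exponent unless it is empty.
- $S^\flat$ is induced from the $\nu^{1/2}(\text{middle})^*$ and $\pi'$.

**Lemma 2.4.1.** *Let $\nabla$ be a costandard product of segments of exponents $\le0$, and $Y$ a representation of $H_k$.*

1. *If $\Pi$ is not empty, all Ext groups from (1) to $\nabla\otimes Y$ vanish.*
2. *If (1) has a non-zero map to $\nabla\otimes Y$, the segments of $\Delta$ are bottoms of distinct factors of $\nabla$.*

*Proof:* Order $\nabla$ by increasing lower endpoint, and use the second adjunction. The opposite Jacquet module of $\nabla$ is filtered by pieces whose first factor is a product of bottoms. Such a product is costandard and has exponent $\le0$. Comparing central characters with $\Pi$ gives the first assertion. If $\Pi$ is empty, $\Delta$ maps non-trivially to such a product, and we apply 1.2. ∎

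### 2.5 Proof of the first assertion of Proposition 2.3.1

For $s=(t,u)\in\mathbb R^n\times\mathbb R^m$, twist $\delta_j$ by $\nu^{\sqrt{-1}t_j}$ and $\delta_i'$ by $\nu^{\sqrt{-1}u_i}$. This gives $S_s$ and $S'_s$. By 1.3(3), $\mathrm{Hom}_H(S_s,S_s')$ is a line for every $s$.

By 1.3(2), the $H$-coinvariants of the universal family $S\otimes S'^\vee$ form a finitely generated module over the ring of functions on the torus of unramified twists. Its fibres have dimension one on the unitary twists, which are Zariski dense. It is thus free of rank one near the origin. So $\ell$ extends to a regular family of non-zero maps $\ell_s$, for $s$ near $0$.

The supports occurring in $R_k(S'_s)$ form finitely many families $\chi_\beta(s)$, given by the geometric lemma. Freeness is semicontinuous in the following sense.

(1) If $\chi$ is free for $\ell_{s_0}$, then for $s$ near $s_0$ some $\chi_\beta(s)$ with $\chi_\beta(s_0)=\chi$ is free for $\ell_s$.

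To see this, take $z$ in the Bernstein centre separating the distinct $\chi_\beta(s_0)$. Let $P_s$ be a high power of the product of the $z-z(\chi_\beta(s))$, over those $\beta$ with $\chi_\beta(s_0)\ne\chi$. Then $P_sR_k(\ell_s)$ is non-zero on $\mathrm{Fil}_0$ at $s_0$, hence also nearby. This proves (1).

Suppose now that $\delta$ is matched and that its support is free. A vertex of $I_\delta$ is a $\delta_i'$, a $\delta_i'^*$, or a summand of $\varphi_{\sigma^d}$. In the last two cases it equals $\delta$.

All copies of $\delta$ have the same neighbours, so we may choose which one is removed in $I^\flat_\delta$. Remove the one in $\varphi_{\sigma^d}$ if it exists. If it does not exist and a copy must be removed, remove some $\delta_{i_0}'^*$. We call this the *exceptional case*.

Attach the linear form $u_i$ to the vertex $\delta_i'$, and $-u_i$ to the vertex $\delta_i'^*$. Let $L$ be the subspace where the form of each vertex of $I_\delta^\flat$ equals the coordinate $t_j$ of its partner. In the exceptional case impose also $u_{i_0}=0$. The other $u_i$ remain independent on $L$.

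Take $s\in L$ small and very general, that is, outside a countable union of proper analytic subsets. By (1), $\ell_s$ has a free support obtained by twisting each element of $[a,b]$ by one of $0,\pm u_i$. By 1.5(2), a twist of some $[a,d]$, with $d\le b$, is free.

If the twist is non-zero, $[a,d]$ is a top of the corresponding $\delta_i'$ or $\delta_i'^*$. If it is zero, this support occurs in a Jacquet module of $\sigma^d$, or of $\delta\rtimes\sigma^d$ in the exceptional case. Casselman's criterion then forces the exceptional case, with $d=b$, and we take the vertex $\delta'_{i_0}$.

In all cases we obtain a vertex $\delta'=[c,d]$ of $I_\delta^\flat$. Its partner $\delta_j=[c_j,d_j]$ satisfies
$$c_j\le c\le a\le d_j\le d .$$

Let $D\supset L$ be defined by the equation of this one vertex, together with $u_{i_0}=0$ if the vertex is $\delta'_{i_0}$. Use (1) again to move to a very general point of $D$. We drop the twists from the notation. The situation is now as follows:

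- The support of $[a,d]$ is free for $\ell$.
- $\delta_j$ is the only one of $\delta_1,\dots,\delta_n$ on the line of $\delta'$.
- By generic irreducibility, $S'\simeq\delta'\rtimes S''$ with $S''$ irreducible.

Let $f:R_k(S)\to\delta'\otimes S''$ be adjoint to $\ell$. Let $[c,d_j]$ be a representation of $GL_i$.

(2) The map $f$ kills $\mathrm{Fil}_{i-1}$.

Among the pieces 2.4(1) of $R_k(S)/\mathrm{Fil}_{i-1}$, only the one with $\Pi$ empty and $\Delta=[c,d_j]$ can have a non-zero Ext group with $\delta'\otimes S''$. For non-empty $\Pi$ this is Lemma 2.4.1. Any other $\Delta$ has a support different from those of the bottoms of $\delta'$.

The remaining piece does map to $\delta'\otimes S''$. Indeed $[c,d_j]\times\mathcal G_{k-i}$ maps onto $\delta'$ by the second adjunction, and $m(S^\flat,S'')=m(\pi^t,\sigma^d)=1$ by 1.3(3). So some non-zero map $R_k(S)\to\delta'\otimes S''$ kills $\mathrm{Fil}_{i-1}$. Since $f$ is unique up to a scalar, (2) follows.

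Let $[a,d]$ be a representation of $GL_l$, so that $k-l<i$. By the geometric lemma, a power of $z_l$ kills $R_{l,k-l}(R_k(S)/\mathrm{Fil}_{i-1})$. This module therefore contains no copy of $\mathcal G_l$. By (2), $R_{l,k-l}(f)$ kills $\mathcal G_l\otimes R_{k-l}B_l(S)$. Equivalently:

(3) $\mathcal F_l(\ell)$ lies in the kernel of the natural map $R_l(S')\to[a,d]\otimes([c,a-1]\rtimes S'')$.

If $\delta'$ is not the vertex $\delta'_{i_0}$, this map is injective on the part with the support of $[a,d]$. That is a contradiction.

If it is, then $\delta'=[a,d]=\delta$. The decomposition $\delta\rtimes\sigma^d=\sigma^+\oplus\sigma^-$ gives $S'=S'^+\oplus S'^-$. By uniqueness, $\ell$ lands in one summand, say $S'^+$. The part of $R_l(S')$ with the support of $\delta$ has length two, by the geometric lemma. The map in (3) is non-zero on both $R_l(S'^\pm)$. So it is injective on the corresponding part of $R_l(S'^+)$, again a contradiction. ∎

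### 2.6 A nilpotent operator

If $y$ is a nilpotent endomorphism of a representation $Y$, we write $\delta\nu^y\otimes Y$ for $\delta\otimes Y$ with the general linear group acting through $\delta(g)\otimes\nu(g)^y$.

**Lemma 2.6.1.** *Let $e(\delta)=0$, and suppose that no factor $\delta_i'$ of $S'$ is linked with $\delta$. Let $N\ge1$ be the number of copies of $\delta$ in $I_\delta^\flat$. There exist $Y$ of finite length, a nilpotent endomorphism $y$ of $Y$, and a map $\beta:S'\to\mathrm{Ind}(\delta\nu^y\otimes Y)$, such that $y^{N-1}\beta$ is injective.*

*Proof:* We may replace the factors $\delta^*$ by $\delta$. Let $n$ be the resulting number of factors $\delta$. Every other factor commutes with $\delta\nu^y$, through an intertwining isomorphism regular near $y=0$. So it suffices to treat an irreducible summand $\sigma_1$ of $\delta^{\times n}\rtimes\sigma^d$. Define a reflection group $\mathcal W$ as follows.

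- If $\delta\not\simeq\delta^*$, then $N=n$, and $\mathcal W=\mathfrak S_n$.
- If $\delta\simeq\delta^*$ and $\delta\rtimes\sigma^d$ is irreducible, then $N=2n$, and $\mathcal W$ has type $B_n$.
- If $\delta\rtimes\sigma^d=\sigma^+\oplus\sigma^-$, then $N=2n-1$, and $\mathcal W$ has type $D_n$. Here $\sigma_1=\delta^{\times(n-1)}\rtimes\sigma^\pm$.

Consider the part of the Jacquet module of $\sigma_1$ in which $n$ general linear blocks all have the support of $\delta$. By the geometric lemma, it has $|\mathcal W|$ constituents, all isomorphic to $\delta^{\otimes n}\otimes\sigma^d$.

The centres of the blocks define commuting nilpotent operators $y_1,\dots,y_n$. After twisting by the $\nu^{-y_i}$, the module has a central character and square-integrable coefficients, so it is semisimple. The module is therefore
$$\delta\nu^{y_1}\otimes\dots\otimes\delta\nu^{y_n}\otimes\sigma^d\otimes J,$$
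with $J$ a $\mathbb C[y_1,\dots,y_n]$-module of dimension $|\mathcal W|$. By Frobenius reciprocity $J$ is cyclic, since $\sigma_1$ has multiplicity one in $\delta^{\times n}\rtimes\sigma^d$.

Twist the inducing factors by small generic $\nu^{s_i}$, keeping $s_n=0$ and $\sigma^\pm$ in the third case. The $y_i$ then act semisimply, with joint eigenvalues $\mathcal W\cdot s$. So a $\mathcal W$-invariant polynomial $P$ acts by $P(s)$. In the limit, it acts on $J$ by $P(0)$.

By dimension, $J$ is the coinvariant algebra of $\mathcal W$. In this algebra $y_1^{N-1}\ne0$. Indeed, $y_1$ is the pull-back to a flag variety of the hyperplane class of $\mathbb P^{n-1}$, of $\mathbb P^{2n-1}$, or of a quadric of dimension $2n-2$, respectively.

Take $y=y_1$, and let $Y$ be induced from the other blocks. The Frobenius map $\beta$ satisfies $y^{N-1}\beta\ne0$, and $\sigma_1$ is irreducible. ∎

### 2.7 Proof of the second assertion of Proposition 2.3.1

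Call a support *low* if it lies on the line of $\delta=[a,b]$, contains $a$, and contains no element $>b$. By 1.5(2), it suffices to find a low free support.

Let $I^-$ be the set of vertices of $I_\delta$ of negative exponent. The other vertices are copies of $\delta$, and are joined to all of $J_\delta$. Let $N=|I_\delta^\flat|-|I^-|$. By Hall's theorem, one of the following holds.

(A) Some $I\subset I^-$ has fewer than $|I|$ neighbours.

(B) $e(\delta)=0$, $N\ge1$ and $|J_\delta|<|I^-|+N$. In this case put $I=I^-$.

Consider the factors $\delta_i'$ of negative exponent on the line of $\delta$. In case (A), keep those whose two endpoints are at most the corresponding endpoints of some member of $I$. In case (B), keep those whose endpoints are at most $a$ and $b$ respectively. Let $\nabla$ be their costandard product.

Moving these factors to the front preserves a costandard order, so $S'\simeq\nabla\rtimes S''$. Let $f:R_k(S)\to\nabla\otimes S''$ be adjoint to $\ell$.

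Take the first step of the filtration 2.4 on which $f$ is non-zero, and suppose that its piece lies in $\mathrm{gr}_i$. By Lemma 2.4.1, this piece is $(\Delta\times\mathcal G_l)\otimes B_l(S^\flat)$. Each segment of $\Delta$ is both a top of some $\delta_j$ and a bottom of a factor of $\nabla$. This pairs some of the $\delta_j$ with some factors of $\nabla$, injectively.

Say that $\delta'\in I$ is *served* if it is paired and its bottom in $\Delta$ contains $a$. Its partner is then a neighbour of $\delta'$ in $J_\delta$. If some member of $I$ is not served, then $\mathrm{supp}\,\nabla-\mathrm{supp}\,\Delta$ is low. It is free by Lemma 1.5.1. This settles case (A).

We are left with case (B), with every member of $I^-$ served. Then fewer than $N$ members of $J_\delta$ are unpaired. Choosing a vector of $\Delta\times\mathcal G_l$ and a linear form on $\nabla$, we obtain from $f$ a non-zero map $g:B_l(S^\flat)\to S''$.

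(1) The support of $\delta$ is free for $g$.

By Lemma 1.5.2, we may replace $g$ by a map from $S^\flat$ to $\rho\rtimes S''$. (There is nothing to replace if $l=0$.) Since $a=-b$, a segment of exponent $\le0$ on our line whose lower endpoint is $>a$, or whose upper endpoint is $>b$, is contained in $\delta$ or contains it. So no factor of $\rho\rtimes S''$ is linked with $\delta$. Lemma 2.6.1 gives a map
$$g':R_{k'}(S^\flat)\to\delta\nu^y\otimes Y,\qquad y^{N-1}g'\ne0,$$
where $\delta$ is a representation of $GL_{k'}$.

If (1) fails, $g'$ kills $\mathrm{Fil}_0$. Filter the quotient as in 2.4, for $S^\flat$. What remains in $S^\flat$ of a paired $\delta_j$ lies below $a$. So only unpaired $\delta_j$ can contribute tops to a piece that maps to $\delta\nu^y\otimes Y$. These tops are in standard order.

By Lemma 2.4.1, such a piece has $\Pi$ empty and a single top $[a,d_j]$, with $\delta_j\in J_\delta$ unpaired. There are fewer than $N$ such pieces. Every map from one of them to $\delta\nu^y\otimes Y$ is killed by $y$: apply the second adjunction, and compare the central actions on $[a,d_j]$ and $[a,d_j]\nu^y$. Hence $y^{N-1}g'=0$. This contradiction proves (1).

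Let $\chi=\mathrm{supp}\,\delta$. Let $f':R_{k+k'}(S)\to\nabla\times R_{k'}(S'')_\chi$ be adjoint to $R_{k'}(f)$ followed by the projection. By 1.4(4), $f'$ kills $\mathrm{Fil}_{i-1}$. By 1.4(4) and (1), it is non-zero on the summand of $\mathrm{gr}_i$ indexed by $\mathrm{supp}\,\Delta$. Lemma 1.5.1 now shows that the low support $\mathrm{supp}\,\nabla+\chi-\mathrm{supp}\,\Delta$ is free. ∎

## 3 The scalar product at infinity

From now on $\pi$ is irreducible and unitary, and we write $B_k=B_k(\pi)$. The image of a vector $v$ in a Jacquet module is denoted $\bar v$.

Let $K_0\subset H$ be the special maximal compact subgroup stabilizing a maximal lattice adapted to the $x_i,x_i^*$, with $K_0\cap GL_r=GL_r(\mathcal O)$. Let $L$ be the sum of this lattice and $\mathcal Ox_0$. Fix a small principal congruence subgroup $K\subset K_0$. We keep the letters $K_0$ and $K$ for their intersections with $H_k$ and $GL_k$. Averaging over $K$ is denoted $\mathrm{Av}_K$.

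Each $h\in H_k$ lies in a unique double coset $K_0a_\lambda K_0$, where $a_\lambda=\mathrm{diag}(\varpi^{\lambda_i})$ and $\lambda_1\ge\dots\ge\lambda_{r-k}\ge0$. We write $\lambda=\lambda(h)$.

### 3.1 Good vectors

Identify $\mathfrak g=\mathrm{Lie}\,G$ with its Pontryagin dual, using the trace form and a character of $F$. We say that $v\in\pi$ is *carried* by $\Omega=\xi_0+\mathfrak k^\perp$, for a small lattice $\mathfrak k$, if $\exp(Y)v=\xi_0(Y)v$ for all $Y\in\mathfrak k$. Every vector is carried by a lattice. Vectors carried by disjoint sets are orthogonal.

Call $v$ **$k$-good** if it is carried by a set $\Omega$ with the following property: for all $\xi\in\Omega$, the vectors $\xi x_0,\dots,\xi^kx_0$ project to a basis of $X_k^*$, along $V_k\oplus X_k$. The set of $k$-good vectors is stable under $M_k$.

**Lemma 3.1.1.** *There are functions $\gamma_n\in\mathcal G_k$, equal to $1$ on a compact open subgroup $\bar B_n$ of the lower triangular group and supported on $Z_k\bar B_n$, where $\bar B_n$ shrinks to $1$, with the following property. For $b\in B_k$ and $n$ large, $\gamma_n\otimes b$ is the image of a $k$-good vector. Consequently $\mathcal G_k\otimes B_k$ is spanned by images of $k$-good vectors.*

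*Proof:* Let $L'$ be spanned by the $x_i$, the $x_i^*$, $x_0$ and a lattice of $W_r$. Let $\Gamma_n\subset G$ be its congruence subgroup of level $p^n$. Let $d_n\in GL_k$ multiply $x_i$ by $p^{-2n(k+1-i)}$, and put $J_n=d_n\Gamma_nd_n^{-1}$.

The formula $g\mapsto\psi(\sum_{i\le k}g_{i,i+1})$ defines a character of $J_n$. The group $J_n$ is the product of $J_n\cap N_k$ and of its intersection with the opposite parabolic subgroup. The second factor shrinks to $1$, and the character is trivial on it.

Assume $b\ne0$. Choose $v$ with $\bar v=\gamma\otimes b$ and $\gamma(1)=1$. Project $v$ on the eigenspace of $J_n\cap N_k$. For large $n$, the result $v_n$ is an eigenvector of $J_n$. Moreover $\bar v_n=\gamma_n\otimes b$, with $\gamma_n(1)=1$.

To find the support of $\gamma_n$, conjugate by $d_n$. The eigenvector condition under $p^n\mathcal O^k\subset E^k$ forces the last row of an element of the support to be $\equiv(0,\dots,0,1)$ modulo $p^n$. So this element lies in $Q_{k-1}(\Gamma_n\cap GL_k)$. Repeating the argument, we find that $\gamma_n$ is supported on $Z_k(J_n\cap GL_k)$. It thus has the stated form.

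Let $f\in\mathfrak g$ correspond to the character $Y\mapsto\psi(\sum_{i\le k}Y_{i,i+1})$. It sends $x_0$ to a non-zero multiple of $x_k^*$, and $x_i^*$ to a non-zero multiple of $x_{i-1}^*$ for $1<i\le k$. For $Y\in p^{n+2}\mathrm{End}(L')$, we have $\exp Y\equiv1+Y$ modulo $p^{2n}$. So $d_n^{-1}v_n$ is carried by a set $p^{-2n}(f+p^n\mathfrak l)$, with $\mathfrak l$ a fixed lattice. Hence $v_n$ is $k$-good for large $n$.

Finally, a smooth Whittaker function that is non-zero at $1$ pairs non-trivially with $\gamma_n$ for large $n$. So the translates of the $\gamma_n$, $n\ge n_0$, span $\mathcal G_k$, for any $n_0$. ∎

**Lemma 3.1.2.** *Let $v$ and $v'$ be $k$-good, and let $v''\in\pi$.*

1. *The function $u\mapsto\langle uv,v'\rangle$ has compact support on $U_k$.*
2. *Suppose that all entries of $t,t'\in GL_k$ are small enough. Then $\langle gtv,t'v'\rangle=0$ for $g\in U_k\smallsetminus K$, and for $g\in K_0\smallsetminus K\bar P_k$.*
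3. *There is a constant $C$ with the following property. If $t\in GL_k$ has integral entries, $h\in H$ and $\langle tv,hv''\rangle\ne0$, then $\lambda(t)\le\lambda(h)+C$ in each coordinate.*

*Proof:* Put $\Lambda(\xi)=\sum_{i=1}^r\mathcal O\,\xi^ix_0$. Since $H$ fixes $x_0$, we have $\Lambda(h\xi h^{-1})=h\Lambda(\xi)$ for $h\in H$. Suppose that $v_1,v_2$ are carried by $\Omega_1,\Omega_2$, and that $\langle h_1v_1,h_2v_2\rangle\neq0$. Then
$$(1)\qquad h_1\Lambda(\xi_1)=h_2\Lambda(\xi_2)\quad\text{for some }\xi_i\in\Omega_i .$$
By compactness, the $\Lambda(\xi)$ are uniformly bounded. For a $k$-good vector, their projections to $X_k^*$ all contain one fixed lattice.

Let the entries of $t,t'$ have size $\le\eta\le1$. Each vector of $X_k^*$ of size at most a constant times $\eta^{-1}$ is then within $O(1)$ of $t\Lambda(\xi_1)$. Also, $t'\Lambda(\xi_2)$ is within $O(1)$ of $X_k^*$. Suppose that $\langle gtv,t'v'\rangle\ne0$. Rescaling (1), we find vectors $b_i\in V_k\oplus X_k$ with
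$$b_i=O(\eta),\qquad g(x_i^*+b_i)\in X_k^*+O(\eta)\qquad(1\le i\le k).$$

If $g\in K_0$, then $gX_k^*$ is close to $X_k^*$. So $g\in K\bar P_k$ for small $\eta$.

If $g\in U_k$, the component in $V_k$ shows that the block $X_k^*\to W_k$ of $g$ is $O(\eta)$. So is the adjoint block $W_k\to X_k$. The component in $X_k$ then shows that the remaining block is $O(\eta)$. This proves the second assertion, and also the first, with $\eta=1$.

For the third, the same bounds give a constant $c$ with $\varpi^c(tL+L)\subset t\Lambda(\xi_1)+L$. By (1), $\varpi^{c'}(tL+L)\subset hL+L$ for another constant $c'$. It remains to note that $\lambda(h)$ lists the elementary divisors of $(hL+L)/L$. ∎

### 3.2 The scalar product on $B_k$

For $\bar v,\bar v'\in\mathcal G_k\otimes B_k\subset R_k(\pi)$, put
$$(\bar v,\bar v')=\int_{U'}\langle uv,v'\rangle\,du,$$
where $U'$ is a large compact open subgroup of $U_k$. By Lemmas 3.1.1 and 3.1.2, the value is independent of large $U'$ and of the lifts. For $v=v'$ it equals $\mathrm{vol}(U')\|\mathrm{Av}_{U'}v\|^2$. The form is therefore positive definite.

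It is also invariant under $Q_k\times H_k$. Up to a scalar, the only $Q_k$-invariant Hermitian form on $\mathcal G_k$ is the $L^2$ product ([BZ], Proposition 3.7). So our form is the tensor product of the $L^2$ product with an invariant scalar product on $B_k$. We denote the completion by $\hat B_k$.

### 3.3 Asymptotic maps

Let $k<l$, and let $P=MU$ be the standard parabolic subgroup of $H_k$ with $M=GL_{l-k}\times H_l$. Put
$$\mathcal S_{k,l}=\mathrm{Ind}_{\bar P}^{H_k}(\mathcal G_{l-k}\otimes B_l),$$
with its natural scalar product. The second adjunction turns $\alpha_{k,l}$ into an $H_k$-map
$$\iota_{k,l}:\mathcal S_{k,l}\to B_k .$$
It is the restriction of the counit $\iota:\mathrm{Ind}_{\bar P}R_{l-k}(B_k)\to B_k$.

For a $(K\cap M)$-invariant vector $x$, let $[x]$ be the $K$-invariant section supported on $\bar PK$ with value $x$ at $1$. Let $a=\varpi\in GL_{l-k}$.

We recall Bernstein's stabilization theorem ([Re], VI.9). For $n$ large, the image of $(\mathrm{Av}_Ka)^n$ on $K$-invariants is independent of $n$. It maps isomorphically onto the $(K\cap M)$-invariants of the Jacquet module. Up to a constant, $x\mapsto\iota[x]$ is the inverse isomorphism. In particular:

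(1) For $v\in B_k$, and $g\in M$ contracting $\mathrm{Lie}\,U$ strongly enough,
$$\mathrm{Av}_K(gv)=c\,\delta_P(g)^{1/2}\,\iota[\mathrm{Av}_{K\cap M}(g\bar v)],$$
with $c>0$ independent of $v$ and $g$.

For $\lambda\in\mathbb Z^j$, put $t_\lambda=\mathrm{diag}(\varpi^{-\lambda_j},\dots,\varpi^{-\lambda_1})$. Let $\mathcal G_j(\lambda)$ be the space of $K$-invariant functions supported on $Z_jt_\lambda K_0$. It is zero unless $\lambda_i\ge\lambda_{i+1}-C_K$ for all $i$, with $C_K$ depending only on $K$.

In what follows, $A$ and $A'$ denote finite-dimensional $K_0$-stable spaces of $K$-invariant vectors. For $A\subset B_l$, let $\mathcal S_{k,l}(\lambda,A)$ be the space of $K$-invariant sections whose values on $K_0$ lie in $\mathcal G_{l-k}(\lambda)\otimes A$. These spaces are finite-dimensional and $K_0$-stable. They are orthogonal for distinct $\lambda$.

**Lemma 3.3.1.** *Let $k<l<n$ and $A\subset B_n$. Suppose that $\min\lambda'-\max\lambda''$ exceeds a constant depending only on $K$. Then there is an isomorphism*
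$$\varepsilon:\mathcal S_{k,l}\big(\lambda',\mathcal S_{l,n}(\lambda'',A)\big)\to\mathcal S_{k,n}\big((\lambda',\lambda''),A\big),$$
*isometric up to a fixed constant, such that $\iota_{k,n}\circ\varepsilon=\iota_{k,l}\circ\mathrm{Ind}(1\otimes\iota_{l,n})$.*

*Proof:* Put $i=l-k$ and $j=n-l$. Let $\varepsilon$ be induced from the map $\mathrm{Ind}_{\bar P}(\mathcal G_i\otimes\mathcal G_j)\to\mathcal G_{i+j}$ adjoint to 1.4(2). The formula follows from the transitivity of the $\alpha$ and of the second adjunction.

It remains to compute this last map, which is the asymptotics map of the Whittaker model ([SV], §5.1). Use the notation of 1.4(2). Let $g=\mathrm{diag}(t_{\lambda'},t_{\lambda''})$, so that $wg=t_{(\lambda',\lambda'')}w$.

When the gap is large, $\psi$ is trivial on $wg(K\cap\bar U)(wg)^{-1}$. So $Z_{i+j}wgK$ supports a $K$-invariant function exactly when $(Z_i\times Z_j)g(K\cap M)$ does. The integral of 1.4(2) sends the first function to the second. It multiplies the norm by a constant, since the invariant measure on the open cell is $\delta_P(g)\,dg\,du$.

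The operator $\mathrm{Av}_K\,\mathrm{diag}(\varpi 1_i,1_j)$ shifts $\lambda'$ by $(1,\dots,1)$ on these functions. So for a large gap the first function lies in the stable image. It is therefore the canonical lift of the second. Translating by $K_0$ finishes the proof. ∎

**Proposition 3.3.1.** *Let $k<l$. For each $A\subset B_l$ there is an integer $T(A)$ with the properties below. Call $\lambda$ large for $A$ if $\min\lambda\ge T(A)$.*

1. *On the sum of the $\mathcal S_{k,l}(\lambda,A)$ with $\lambda$ large, $\iota_{k,l}$ multiplies scalar products by a constant $c_{k,l}>0$, independent of $A$ and $K$.*
2. *Let $n>l$ and $A'\subset B_n$. There is a constant $C$ such that, for $\lambda$ large for $A$ and $\mu$ large for $A'$, the spaces $\iota_{k,l}\mathcal S_{k,l}(\lambda,A)$ and $\iota_{k,n}\mathcal S_{k,n}(\mu,A')$ are orthogonal unless $|\mu-(\lambda,0)|\le C$.*
3. *Let $b\in B_k$. There is a constant $C$ such that, for $\lambda$ large and $h\in H_k$, the vector $hb$ is orthogonal to $\iota_{k,l}\mathcal S_{k,l}(\lambda,A)$ unless $\max\lambda\le\max\lambda(h)+C$.*

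*Proof:* First let $k=0$. Choose $n$ so large that $t_\lambda^{-1}\bar B_nt_\lambda\subset K$ whenever $\mathcal G_l(\lambda)\ne0$. Then $\mathrm{Av}_K(t_\lambda^{-1}\gamma_n)$ is non-zero and supported on $Z_lt_\lambda K$. Its $K_0$-translates span $\mathcal G_l(\lambda)$.

By (1) and Lemma 3.1.1, for large $\lambda$ the space $\iota_{0,l}\mathcal S_{0,l}(\lambda,A)$ is spanned by the vectors
$$\mathrm{Av}_K(\kappa\,t_\lambda^{-1}v),\qquad\kappa\in K_0 .$$
Here $v$ runs over a fixed finite set of $l$-good vectors, which we take stable under $K_0\cap H_l$. The second and third assertions now follow from the third assertion of Lemma 3.1.2.

For the first, consider $\langle\mathrm{Av}_K(\kappa tv),\mathrm{Av}_K(t'v')\rangle$ with $t,t'\in GL_l$ small. If $\kappa\notin K\bar P_l$, it vanishes by Lemma 3.1.2. The corresponding sections then have disjoint supports.

Otherwise we may absorb $\kappa$ into $t$ and $v$, because $K_0\cap\bar U_l$ fixes $tv$. Put $x=\mathrm{Av}_{K\cap M_l}(tv)$ and $x'=\mathrm{Av}_{K\cap M_l}(t'v')$. By the Iwahori factorization, the scalar product is
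$$\mathrm{vol}(K\cap U_l)^{-1}\int_{K\cap U_l}\langle ux,x'\rangle\,du .$$
By Lemma 3.1.2 we may extend the integral to $U_l$, and it becomes $(\bar x,\bar x')$. With (1), this proves the first assertion. The constant does not depend on $K$ or $A$, since the assertion for a smaller $K$ and a larger $A$ contains the given one.

Now let $k>0$. Take $\lambda^0=(T,\dots,T)\in\mathbb Z^k$, and a unit vector $\gamma\in\mathcal G_k(\lambda^0)$ supported on $Z_kt_{\lambda^0}K$. By the case $k=0$, the map $b\mapsto\iota_{0,k}[\gamma\otimes b]$ is a fixed multiple of an isometry on any given finite-dimensional subspace of $B_k^K$, once $T$ is large. By Lemma 3.3.1, for $f\in\mathcal S_{k,l}(\lambda,A)$,
$$\iota_{0,k}[\gamma\otimes\iota_{k,l}f]=\iota_{0,l}\,\varepsilon[\gamma\otimes f],\qquad\varepsilon[\gamma\otimes f]\in\mathcal S_{0,l}((\lambda^0,\lambda),A).$$
Letting $T\to\infty$, we deduce the first two assertions from the case $k=0$.

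For the third, choose a $k$-good $v$ with $\bar v=\gamma_n\otimes b$. For large $T$, the vector $\iota_{0,k}[\gamma\otimes\mathrm{Av}_K(hb)]$ is a multiple of $\mathrm{Av}_K(t_{\lambda^0}^{-1}hv)$. Apply the third assertion of Lemma 3.1.2, and compare the coordinates of index $k+1$. ∎

### 3.4 An orthogonal decomposition

**Proposition 3.4.1.** *There are finite-dimensional $K_0$-stable spaces $A_k\subset B_k^K$ and integers $T_k\ge T(A_k)$ such that, for every $k$,*
$$B_k^K=A_k\ \oplus\ \bigoplus_{l>k}\ \bigoplus_{\min\lambda\ge T_l}\iota_{k,l}\,\mathcal S_{k,l}(\lambda,A_l),$$
*and this sum is orthogonal.*

*Proof:* We construct $A_k$, and then $T_k$, by descending induction on $k$. The group $H_r$ is compact, so $A_r=B_r^K$ is finite-dimensional.

*Choice of $T_l$.* Suppose that $A_l$ is constructed, together with $A_n$ and $T_n$ for $n>l$. We claim that for $T_l$ large, the terms of indices $l$ and $n$ in $B_k^K$ are orthogonal, for all $k<l<n$.

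By Proposition 3.3.1, we need only consider $\mu=(\mu',\mu'')$ with $\mu''$ in a fixed finite set and $\min\mu'\ge T_l-C$. Let $A''$ be the sum of the $\iota_{l,n}\mathcal S_{l,n}(\mu'',A_n)$ over this finite set. It is orthogonal to $A_l$, by the decomposition of $B_l^K$. By Lemma 3.3.1, the term indexed by $\mu$ lies in $\iota_{k,l}\mathcal S_{k,l}(\mu',A'')$. The claim follows from the first assertion of Proposition 3.3.1, applied to $A_l\oplus A''$.

*Construction of $A_k$.* Let $B'\subset B_k^K$ be the sum of the terms of index $l>k$. It is an orthogonal sum of finite-dimensional spaces. By Proposition 3.3.1, each vector of $B_k^K$ is orthogonal to all but finitely many of them. Hence $B_k^K=A_k\oplus B'$, with $A_k=B'^\perp$. It remains to prove that $B'$ has finite codimension.

Let $A$ generate $B_k^K$ over the Hecke algebra. Then $B_k^K$ is spanned by the $K_0$-translates of the vectors $\mathrm{Av}_K(a_\lambda b)$, with $b$ in a basis of $A$. Put $\lambda_{r-k+1}=0$ and $|\lambda|=\sum\lambda_i$. It suffices to prove the following.

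(1) If some gap $\lambda_j-\lambda_{j+1}$ is large enough, then modulo $B'$ the vector $\mathrm{Av}_K(a_\lambda b)$ is a combination of such translates with smaller $|\lambda|$.

In $R_j(B_k)$ we have
$$\bar b=z_j\bar b+\sum_ic_i\,\overline{g_ib},\qquad g_i\in GL_j,\quad|\det g_i|>1,$$
where the sum is finite. Apply 3.3(1). For a large gap, $|\lambda(a_\lambda g_i)|<|\lambda|$. This deals with the terms $g_ib$.

By 1.4(5), $z_j\bar b$ is a finite sum of $K$-invariant tensors $\gamma\otimes b'\in\mathcal G_j\otimes B_{k+j}$. Write $\lambda=(\lambda',\lambda'')$ with $\lambda'\in\mathbb Z^j$. We must show that
$$\iota_{k,k+j}\big[\mathrm{Av}_K(a_{\lambda'}\gamma)\otimes\mathrm{Av}_K(a_{\lambda''}b')\big]\in B'.$$

The first factor is supported on $Z_j\Omega a_{\lambda'}^{-1}K$, with $\Omega$ a fixed compact set. So it lies in the sum of the $\mathcal G_j(\mu')$ with $\min\mu'\ge\lambda_j-C$.

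Decompose the second factor in $B_{k+j}^K$. By Proposition 3.3.1, it has components only in $A_{k+j}$ and in terms with $\max\mu''\le\lambda_{j+1}+C$.

For a large gap, the component in $A_{k+j}$ contributes an element of $B'$ by definition. The other components do so by Lemma 3.3.1. This proves (1). ∎

## 4 The spectral decomposition

### 4.1 A convergence criterion

Let $a$ be the operator on $\mathcal S_{k,l}$ induced by $\varpi\in GL_{l-k}$. It is unitary, commutes with $H_k$, and shifts $\lambda$ by $(1,\dots,1)$.

For $\ell:B_k\to Y$, the maps $\ell\,\iota_{k,l}\,a^n$ span a finite-dimensional space. By the second adjunction, the eigenvalues of $a$ on it are the $\omega_\chi(\varpi)$, for the free supports $\chi$ of $GL_{l-k}$.

**Proposition 4.1.1.**

1. *Let $\ell:B_k\to Y$ be surjective, with $Y$ of finite length. Suppose that all free supports have positive exponent. Then $Y$ is a direct sum of irreducible unitary representations occurring discretely in $\hat B_k$.*
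2. *If $\sigma$ occurs discretely in $\hat B_k$, all free supports of the projection $\ell:B_k\to\sigma$ have positive exponent.*

*Proof:* Let $\eta\in Y^\vee$ be $K$-invariant. We show that $\eta\circ\ell$ is bounded on $B_k^K$. By Propositions 3.4.1 and 3.3.1, it suffices to bound $\eta\,\ell\,\iota_{k,l}$ on the sum of the $\mathcal S_{k,l}(\lambda,A_l)$ with $\min\lambda\ge T_l$.

Put $j=l-k$. This linear form factors through $\mathrm{Ind}_{\bar P}\mathcal F_j(\ell)$. Its squared norm is thus bounded by finitely many integrals
$$\int_{\min\lambda\ge T_l}|\mathsf W(g)|^2\,dg,\qquad g\in Z_j\backslash GL_j .$$
Here $\mathsf W$ is the Whittaker function representing $\gamma\mapsto\eta'(R_j(\ell)(\gamma\otimes b))$, with $b\in A_l$ and $\eta'\in\mathcal F_j(\ell)^\vee$.

We use the asymptotic expansion of Whittaker functions ([LM1], §3). Put $\lambda_{j+1}=0$, and let $\delta_0$ be the modulus of the Borel subgroup. Then $(\delta_0^{-1/2}\mathsf W)(t_\lambda\kappa)$ is a finite sum of products $\prod_{i\le j}f_i(\lambda_i-\lambda_{i+1})$. Each $f_i$ is eventually an exponential polynomial. Its bases are numbers $\omega_\chi(\varpi)$, with $\chi$ occurring in the first factor of $R_{i,j-i}\mathcal F_j(\ell)$.

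These $\chi$ are free by 1.5(1), so the bases have modulus $<1$. All the differences $\lambda_i-\lambda_{i+1}$ are bounded below on the support of the integrand. So the integrals converge.

Thus the Hermitian dual of $Y$ embeds in $\hat B_k$. This proves the first assertion.

For the second, let $f\in\mathcal S_{k,l}^K$. By Proposition 3.3.1, $\iota_{k,l}(a^nf)$ tends weakly to $0$ as $n\to+\infty$. Its image in the finite-dimensional space $\sigma^K$ therefore tends to $0$. So all eigenvalues have modulus $<1$. ∎

Realize $\pi$ as a quotient of $S$, and $\sigma$ as a subrepresentation of $S'$. Theorem 2.3.1 then gives:

(1) The discrete components of $\hat B_k$ are exactly the members of $\mathcal D_k(\pi)$. In particular this set is countable.

### 4.2 The continuous spectrum

By [Be2], §1, the direct integral decomposition of $\hat B_k$ is given pointwise by equivariant maps on $B_k$ with dense image. By 1.3(1) it is multiplicity free. So
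$$\hat B_k=\int^\oplus\hat\sigma\,d\mu(\sigma),\qquad\|b\|^2=\int\|\ell_\sigma(b)\|^2d\mu(\sigma),$$
with non-zero maps $\ell_\sigma:B_k\to\sigma$.

For $l>k$, let $\mathcal E_l$ be the set of $\sigma$ such that $\ell_\sigma$ has a free support of $GL_{l-k}$ of exponent $0$.

**Proposition 4.2.1.** *For $\mu$-almost all $\sigma$, the pair $(\varphi_\pi,\varphi_\sigma)$ is semistable. The spectral measure class of $\hat{\mathcal S}_{k,l}$ is that of $\mu|_{\mathcal E_l}$.*

*Proof:* For $f\in\mathcal S_{k,l}$, put $g_\sigma(n)=\ell_\sigma\iota_{k,l}(a^nf)$. By Proposition 3.3.1, there is an $n_0$ with
$$(1)\qquad\int\|g_\sigma(n)\|^2d\mu(\sigma)=c_{k,l}\|f\|^2\qquad(n\ge n_0).$$
The minimal polynomial of $a$ on $\ell_\sigma\iota_{k,l}$ has degree at most the length of $R_{l-k}(\sigma)$. This length is bounded by a constant $D$ independent of $\sigma$.

By (1), $\sum_{n\ge1}n^{-2}\|g_\sigma(n)\|^2$ is finite almost everywhere. The space $\mathcal S_{k,l}$ has countable dimension. Hence, for almost all $\sigma$, all roots have modulus $\le1$, and those of modulus $1$ are simple. This holds for every $l$, so Theorem 2.3.1 gives the first assertion.

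By Lemma 2.2.1, every summand of $\varphi_\sigma$ of negative exponent then lies on the line of some $\delta_j$. So the exponents in the cuspidal support of $\sigma$ lie in a fixed finite union of cosets of $\frac12\mathbb Z$. Consequently the roots of modulus $<1$ have modulus at most some $\vartheta<1$, independent of $\sigma$.

Write $g_\sigma=g^u_\sigma+g^s_\sigma$, separating the roots of modulus $1$ from the others. The two corresponding factors of the minimal polynomial vary in a compact family of coprime pairs. So for $\vartheta<\vartheta'<1$, there is a constant $C$ independent of $\sigma$ with
$$\|g_\sigma^s(n)\|\le C\,\vartheta'^{\,n-n_0}\sum_{i<2D}\|g_\sigma(n_0+i)\| .$$
With (1), this shows that $\int\|g^u_\sigma(n)\|^2d\mu$ tends to $c_{k,l}\|f\|^2$.

Now $g_\sigma^u(n)=\sum_{|z|=1}z^n\ell_{\sigma,z}(f)$, where the $\ell_{\sigma,z}:\mathcal S_{k,l}\to\sigma$ are the eigencomponents of $\ell_\sigma\iota_{k,l}$. The Cesàro means of $\|g_\sigma^u(n)\|^2$ converge to $\sum_z\|\ell_{\sigma,z}(f)\|^2$, and are at most $D$ times this limit. The limit is integrable by Fatou's lemma. Dominated convergence gives
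$$c_{k,l}\|f\|^2=\int\sum_{|z|=1}\|\ell_{\sigma,z}(f)\|^2\,d\mu(\sigma).$$
The maps $\ell_{\sigma,z}$ are equivariant, and one of them is non-zero exactly when $\sigma\in\mathcal E_l$. This proves the second assertion. ∎

## 5 The branching law

### 5.1 Statement and proof

Theorem 1 is the case $k=0$ of the following result.

**Theorem 5.1.1.** *Let $\pi$ be irreducible and unitary, and let $0\le k\le r$.*

1. *The members of the $\mathcal D_l(\pi)$ are unitary, and*
$$\hat B_k(\pi)\simeq\bigoplus_{l\ge k}\ \bigoplus_{\sigma\in\mathcal D_l(\pi)}\int^\oplus_{\mathcal T_{l-k}}\hat\tau\rtimes\hat\sigma\,d\tau .$$
2. *The irreducible representations $\sigma$ of $H_k$ with $m(\pi,\sigma)\ne0$ and $(\varphi_\pi,\varphi_\sigma)$ semistable are unitary. They form a dense subset of the support of $\hat B_k(\pi)$.*

*Proof:* We prove the first assertion by descending induction on $k$. By Propositions 4.2.1 and 4.1.1, almost every $\sigma$ outside the $\mathcal E_l$ is a discrete component. By 4.1(1), $\hat B_k$ is therefore quasi-equivalent to the sum of the members of $\mathcal D_k(\pi)$ and of the representations
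$$\hat{\mathcal S}_{k,l}=\mathrm{Ind}_{\bar P}^{H_k}\big(L^2(Z_{l-k}\backslash GL_{l-k},\psi)\,\hat\otimes\,\hat B_l\big),\qquad l>k.$$

By the Whittaker–Plancherel theorem ([SV], §6.3), the first factor is the direct integral of all tempered representations, with the Lebesgue class. Passing from $\bar P$ to $P$ replaces $\tau$ by $\tau^*$.

Insert the decomposition of $\hat B_l$. Its discrete part gives the term of index $l$ in the statement. By induction in stages, its other parts are quasi-contained in the terms of larger index. So the two sides are quasi-equivalent.

The left side is multiplicity free, and we check that the right side is too. Only countably many lines occur in the members of the $\mathcal D_l(\pi)$. For almost every $\tau$, the segments of $\tau$ and $\tau^*$ lie on distinct lines, outside this countable set. Then $\tau\otimes\sigma$ occurs once in the Jacquet module of the unitary representation $\tau\rtimes\sigma$, which is thus irreducible. Its Jacquet modules determine $l$, $\sigma$ and the class of $\tau$. So the two sides are isomorphic.

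For the second assertion, Proposition 4.2.1 shows that the representations in question carry the measure $\mu$. It remains to show that each of them is unitary and lies in the support.

Let $\ell:B_k\to\sigma$ be non-zero, with all free exponents $\ge0$. If they are all positive, $\sigma$ is a discrete component. Otherwise choose $j$ maximal such that a support $\chi$ of exponent $0$ occurs in $\mathcal F_j(\ell)$. Put $Y=\mathcal F_j(\ell)_\chi$.

Each $\gamma\in\mathcal G_j$ defines an $H_{k+j}$-map $B_{k+j}\to Y$, with image of finite length. These images span $Y$. If $\chi'$ is free for such a map, then $\chi+\chi'$ is free for $\ell$, by transitivity. So $e(\chi')>0$, by the choice of $j$. By Proposition 4.1.1, $Y$ is a sum of members of $\mathcal D_{k+j}(\pi)$, as a representation of $H_{k+j}$.

Let $\tau\otimes\sigma'$ be an irreducible subrepresentation of $Y$. Then $\tau$ is tempered, by 1.5(1) and Casselman's criterion. By the second adjunction, $\sigma$ is a quotient of $\mathrm{Ind}_{\bar P}(\tau\otimes\sigma')$. This representation is unitary. It is weakly contained in $\hat B_k$, by the first assertion and the continuity of induction. ∎

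### 5.2 The case of generic packets

Write $\pi^t$ and $\sigma^t$ for the tempered representations of unitary groups in the Langlands data of $\pi$ and $\sigma$. By [B2], $m(\pi^t,\sigma^t)=1$ exactly when $\pi^t\otimes(\sigma^t)^\vee$ is the member of its Vogan packet indexed by the root number character of [GGP1], §17.

**Theorem 5.2.1.** *Let $\pi$ be a unitary member of a generic $L$-packet. Then $\mathcal D_k(\pi)$ consists of the irreducible representations $\sigma$ of $H_k$ such that $(\varphi_\pi,\varphi_\sigma)$ is stable and $m(\pi^t,\sigma^t)=1$.*

*Proof:* The conditions are necessary by 1.3(3).

Conversely, $\pi$ equals its standard module ([GI], Proposition 9.1). Let $S'$ be the representation induced from $\sigma^t$ and the summands of $\varphi_\sigma$ of negative exponent, in increasing order of exponent. Its unique irreducible subrepresentation is $\sigma$. By 1.3(3), there is a non-zero map $\ell:B_k(\pi)\to S'$.

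By Theorem 2.3.1, the free supports of $\ell$ have positive exponent. By Proposition 4.1.1, its image is semisimple. The image is therefore $\sigma$. ∎

### 5.3 Two examples

Let $\pi=\rho\nu^s\rtimes\pi^t$ be a unitary member of a generic packet, with $\rho$ unitary cuspidal, $s>0$ and $2s\notin\mathbb Z$. The only $\delta_j$ is the point $\frac12-s$, on the line of $\rho^*\nu^{1/2-s}$.

By Lemma 2.2.1, the pair $(\varphi_\pi,\varphi_\sigma)$ is stable exactly when $\sigma^t$ is square-integrable and the part of $\varphi_\sigma$ of negative exponent is one of the following:

- zero;
- the segment $[\frac12-s,\frac12-s]$, if $s>\frac12$;
- the segment $[\frac12-s,d]$ with $s-\frac32<d<s-\frac12$, if $s>1$.

The second family is the analogue of the discrete components found in [SpV]. The third shows that discrete components are not all obtained by lowering the exponents of $\pi$ by $\frac12$.

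Next, let $\varphi_\pi$ be the $L$-parameter of an Arthur parameter $\Psi=\bigoplus_b\varphi_b\boxtimes S_b$, where $S_b$ is the $b$-dimensional representation of the Arthur $SL_2$. Put $\Psi^-=\bigoplus_{b\ge2}\varphi_b\boxtimes S_{b-1}$.

The $L$-parameter of $\Psi^-$ is a direct summand of $\varphi_\pi\otimes|\cdot|^{1/2}$. Suppose that $\varphi_\sigma$ is the sum of this parameter and a tempered one. Then there is a $\theta$ with tempered kernel, so the pair is semistable. Hence every smooth period between such $\pi$ and $\sigma$, in particular each one obtained in [CCW], belongs to the unitary spectrum. This agrees with the rule of Clozel and Venkatesh for the Arthur $SL_2$ ([Cl], [V]).
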